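\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,geometry,hyperref}
\setlist[enumerate]{label={(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathfrak k}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\Act}{\mathscr S}
\newcommand{\dd}{\mathrm d}
\newcommand{\dn}{\mathrm d^\nabla}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Inv}{\Omega^2_{A\text{-}\mathrm{inv}}(M;\kk)}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generalized Yang--Mills equations by a change of splitting]{The Yang--Mills equations for multiplicative Ehresmann connections by a change of splitting}
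\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58H05, 58E15}

\begin{abstract}
Grad characterized the constrained critical points of the Yang--Mills functional for infinitesimal multiplicative Ehresmann connections on an arbitrary Lie algebroid $A$. We give a short, self-contained proof of his theorem. A connection triple for a bundle of ideals $\kk\subset A$ is encoded by a skew bracket on $TM\oplus\kk$ together with a bracket-preserving map from $A$, and its curvature 3-form is minus the Jacobiator. The nonlinear deformations in the variational problem then become changes of splitting of $TM\oplus\kk$, so they automatically preserve the axioms and the 3-curvature. The proof needs neither the horizontal covariant derivative on the Weil complex nor the deformation theory of IM curvature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

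The classical Yang--Mills equation $(\dn)^*F=0$ is easy to derive because principal connections are easy to vary. A connection is a splitting of the Atiyah sequence \cite{AB83}, and any 1-form with values in the adjoint bundle can be added to it.

Grad \cite{Gra26} (see also the thesis \cite{Gra25b}) extended the theory to Lie algebroids that need not be transitive, regular or integrable. His fields are built from the infinitesimal multiplicative (IM) connections of Fernandes and M\u arcu\c t \cite{FM23}, whose global version goes back to \cite{LSX09}. These fields obey nonlinear differential conditions. The main work in deriving the field equations is therefore to find the variations that respect those conditions. We show that, as in the classical case, this can be done by changing a splitting.

\subsection*{The fields}
Let $A$ be a Lie algebroid over $M$ with anchor $\rho$. Let $\kk\subset\ker\rho$ be a \emph{bundle of ideals}, that is, a vector subbundle of $A$ with $[\Gamma(A),\Gamma(\kk)]\subset\Gamma(\kk)$. Write $B=A/\kk$, with anchor $\rho_B$.

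\begin{definition}[{\cite[Definition 2]{Gra26}}]\label{def:triple}
Let $\sigma\colon B\to A$ be a vector bundle splitting of the projection, $\nabla$ a linear connection on $\kk$, and $F\in\Omega^2(M;\kk)$. Put $G=\dn F$. Then $(\sigma,\nabla,F)$ is a \emph{connection triple} if, for all vector fields $X,Y$ and all $\xi,\eta\in\Gamma(\kk)$, $\alpha\in\Gamma(A)$, $b,c\in\Gamma(B)$:
\begin{enumerate}[label=(T\arabic*)]
\item $\nabla_X[\xi,\eta]=[\nabla_X\xi,\eta]+[\xi,\nabla_X\eta]$;
\item $R^\nabla(X,Y)\xi=[\xi,F(X,Y)]$;
\item $\iota_{\rho\alpha}G=0$;
\item $\nabla_{\rho_Bb}\,\xi=[\sigma b,\xi]$;
\item $\sigma[b,c]-[\sigma b,\sigma c]=F(\rho_Bb,\rho_Bc)$.
\end{enumerate}
\end{definition}

\subsection*{The constrained variational problem}
Each connection triple has an underlying IM connection, and hence a class in the cohomology of the Weil complex of $A$. The variational problem keeps this class fixed. The relevant definitions, including that of an $A$-invariant form, are recalled in \S\ref{sec:prelim}. The result we prove is the following.

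\begin{theorem}[{Grad \cite[Theorem 3]{Gra26}}]\label{thm:main}
Suppose that $M$ is compact, oriented and pseudo-Riemannian, and that $\kk$ carries an ad-invariant bundle metric. Write $\pair\cdot\cdot$ for the resulting $L^2$-pairing of $\kk$-valued forms, fix $\mu\in\R$, and set
\[
\Act(\sigma,\nabla,F)=\pair FF+\mu\pair GG .
\]
The following are equivalent for a connection triple $\tau=(\sigma,\nabla,F)$.
\begin{enumerate}
\item $\tau$ is critical for $\Act$ among the connection triples whose IM connection has the same class in Weil cohomology as that of $\tau$.
\item The forms $F$ and $G$ satisfy
\begin{align}
(\dn)^*F&=0,\tag{YM.I}\label{eq:YM1}\\
F+\mu\,(\dn)^*G&\perp\Inv.\tag{YM.II}\label{eq:YM2}
\end{align}
\end{enumerate}
\end{theorem}

\subsection*{Overview of the proof}
The key fact behind the theorem is that every $\gamma\in\Omega^1(M;\kk)$ deforms a connection triple into another connection triple, with 2-curvature $F+\dn\gamma-\frac12[\gamma,\gamma]$ and the same 3-curvature. This is \cite[Lemma 3.1]{Gra26}, where it rests on three results from \cite{Gra25a}:
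\begin{itemize}
\item the horizontal exterior covariant derivative on Weil cochains commutes with the Weil differential (Theorem 4.13 there, used at level zero);
\item the curvature of an IM connection has a quadratic expansion under affine deformations (Theorem 5.19 there);
\item on a coboundary, the quadratic term of that expansion is an explicit coboundary.
\end{itemize}
A separate cancellation shows that $G$ is unchanged. The constraint set is then described using a quotient vector space and the centre of $\kk$ \cite[Lemma 3.3]{Gra26}.

We replace all of these steps by one observation. The pair $(\nabla,F)$ defines a skew bracket on $E=TM\oplus\kk$, and $\sigma$ defines a map $\Phi\colon A\to E$. Conditions (T1)--(T5) say exactly that \emph{$\Phi$ preserves brackets and its image acts by derivations}, and $-G$ is then the Jacobiator (Lemma \ref{lem:bracket}). These statements do not refer to the direct sum decomposition of $E$. We may therefore replace the summand $TM$ by the graph of $-\gamma$, and this is the required deformation (Proposition \ref{prop:deform}). What remains is to differentiate $\Act$, which we do as in \cite{Gra26}.

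The whole proof is in \S\ref{sec:proof} and uses only the definitions. The bracket on $E$ is classical in extension theory \cite[Chapter 7]{Mac05}; its sources are discussed in \S\ref{sec:related}.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{Gra26}. Manifolds have no boundary. Throughout, $X,Y,Z$ are vector fields, $\xi,\eta$ are sections of $\kk$, and $\alpha,\alpha'$ are sections of $A$. For a $\kk$-valued 1-form $\gamma$ we have $\frac12[\gamma,\gamma](X,Y)=[\gamma X,\gamma Y]$.

\subsection{Invariant forms and IM connections}
Sections of $A$ act on forms $\theta\in\Omega^k(M;\kk)$ by
\[
(\LL_\alpha\theta)(X_1,\dots,X_k)=[\alpha,\theta(X_1,\dots,X_k)]-\sum_i\theta(X_1,\dots,[\rho\alpha,X_i],\dots,X_k).
\]
The lowest differential of the Weil complex is $(\delta^0\theta)(\alpha)=(\LL_\alpha\theta,\iota_{\rho\alpha}\theta)$. The form $\theta$ is \emph{$A$-invariant} if $\delta^0\theta=0$.

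Given $(\sigma,\nabla,F)$, let $v\colon A\to\kk$ be the projection with kernel $\sigma(B)$, and put
\begin{equation}\label{eq:C}
\CC(\alpha)=\nabla(v\alpha)+\iota_{\rho\alpha}F\in\Omega^1(M;\kk).
\end{equation}
For a connection triple, $(\CC,v)$ is called the \emph{underlying IM connection}. It determines both $\sigma$ and $\nabla=\CC|_{\Gamma(\kk)}$, so we also write the triple as $((\CC,v),F)$.

\subsection{The constraint}
By definition, two IM connections have the same Weil class when they differ by $\delta^0\gamma$ for some $\gamma\in\Omega^1(M;\kk)$. Let $\DD_\tau$ be the set of connection triples with the same class as $\tau=((\CC,v),F)$. For $\gamma\in\Omega^1(M;\kk)$ and $\beta\in\Inv$, write
\begin{equation}\label{eq:deform}
\tau_{\gamma,\beta}=\big((\CC,v)+\delta^0\gamma,\ F+\beta+\dn\gamma-\tfrac12[\gamma,\gamma]\big).
\end{equation}
We shall prove that these are exactly the elements of $\DD_\tau$. As in \cite[\S3.3]{Gra26}, $\tau$ is \emph{critical} if $\Act$ has zero derivative at $\lambda=0$ along every curve $\lambda\mapsto\tau_{\lambda\gamma,\lambda\beta}$. Testing along all smooth curves in $\DD_\tau$ gives the same notion; see Remark \ref{rem:curves}.

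\section{Generalized Yang--Mills theory through a bracket}\label{sec:proof}

\subsection{The bracket of a connection triple}
Let $E=TM\oplus\kk$, with projection $p\colon E\to TM$. Any $(\sigma,\nabla,F)$, not yet subject to (T1)--(T5), defines a skew $\R$-bilinear bracket on $\Gamma(E)$ and a bundle map $\Phi\colon A\to E$ by
\begin{equation}\label{eq:bracket}
\{X,Y\}=[X,Y]-F(X,Y),\qquad \{X,\xi\}=\nabla_X\xi,\qquad \{\xi,\eta\}=[\xi,\eta],\qquad \Phi=\rho+v.
\end{equation}
For $e,e'\in\Gamma(E)$ and $f\in C^\infty(M)$, these satisfy
\begin{equation}\label{eq:basic}
\begin{gathered}
\{e,fe'\}=f\{e,e'\}+(pe)(f)\,e',\qquad p\{e,e'\}=[pe,pe'],\qquad \{\xi,\eta\}=[\xi,\eta],\\
p\Phi=\rho,\qquad \Phi|_\kk=\id.
\end{gathered}
\end{equation}
Conversely, a skew bracket and a bundle map satisfying \eqref{eq:basic} come from a unique $(\sigma,\nabla,F)$, which is read off from \eqref{eq:bracket}. By \eqref{eq:C}, the operator $\CC$ is also a component of the bracket:
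\begin{equation}\label{eq:readC}
\{X,\Phi\alpha\}=[X,\rho\alpha]+\CC(\alpha)(X).
\end{equation}
Let $J(e,e',e'')=\{e,\{e',e''\}\}+\text{cyclic}$ be the Jacobiator. It is alternating, and $J(e,\cdot,\cdot)=0$ means that $\{e,\cdot\}$ is a derivation of the bracket.

\begin{lemma}\label{lem:bracket}
The data $(\sigma,\nabla,F)$ form a connection triple if and only if, for all $\alpha,\alpha'$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\{\Phi\alpha,\Phi\alpha'\}=\Phi[\alpha,\alpha']$;
\item $\{\Phi\alpha,\cdot\}$ is a derivation of $\{\cdot,\cdot\}$.
\end{enumerate}
In that case $J=-p^*G$.
\end{lemma}

\begin{proof}
We have $A=\sigma(B)\oplus\kk$ and $\Phi\sigma=\rho_B$. Condition (a) always holds on pairs $(\xi,\eta)$. On pairs $(\sigma b,\xi)$ it is (T4). On pairs $(\sigma b,\sigma c)$ it reads
\[
[\rho_Bb,\rho_Bc]-F(\rho_Bb,\rho_Bc)=\rho_B[b,c]-\big(\sigma[b,c]-[\sigma b,\sigma c]\big),
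\]
which is (T5).

The Jacobiator vanishes on three sections of $\kk$, and \eqref{eq:bracket} gives
\begin{align*}
J(X,\xi,\eta)&=\nabla_X[\xi,\eta]-[\nabla_X\xi,\eta]-[\xi,\nabla_X\eta],\\
J(X,Y,\xi)&=R^\nabla(X,Y)\xi-[\xi,F(X,Y)],\\
J(X,Y,Z)&=-\textstyle\sum_{\mathrm{cyc}}\big(\nabla_X(F(Y,Z))+F(X,[Y,Z])\big)=-G(X,Y,Z).
\end{align*}
Thus (b) for $\alpha\in\Gamma(\kk)$ is equivalent to (T1) and (T2). When these hold, $J=-p^*G$, and then (b) for all $\alpha$ is (T3).
\end{proof}

\subsection{Deformations of connection triples}

\begin{proposition}\label{prop:deform}
Let $\tau$ be a connection triple. Then $\DD_\tau$ consists exactly of the $\tau_{\gamma,\beta}$ with $\gamma\in\Omega^1(M;\kk)$ and $\beta\in\Inv$. The 3-curvature of $\tau_{\gamma,\beta}$ is $G+\dn\beta$.
\end{proposition}

\begin{proof}
\emph{Changing the splitting.} For $\gamma\in\Omega^1(M;\kk)$, consider the shear $\Psi=\id+\gamma\circ p$ of $E$. Its inverse is the shear by $-\gamma$. Transport the bracket and the map $\Phi$ along it:
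\[
\{e,e'\}^\gamma=\Psi\{\Psi^{-1}e,\Psi^{-1}e'\},\qquad \Phi^\gamma=\Psi\Phi.
\]
Any such transport preserves (a) and (b). Since $p\Psi=p$ and $\Psi|_\kk=\id$, this one also preserves \eqref{eq:basic} and the tensor $J=-p^*G$. By Lemma \ref{lem:bracket}, we obtain a connection triple with the same 3-curvature.

To identify it, note that $\{\Phi\alpha,\xi\}=[\alpha,\xi]$ by (a), and expand:
\begin{align*}
\Phi^\gamma\alpha&=\rho\alpha+v\alpha+\gamma(\rho\alpha),\\
\{X,\Phi^\gamma\alpha\}^\gamma&=\Psi\{X-\gamma X,\Phi\alpha\}
=[X,\rho\alpha]+\CC(\alpha)(X)+\underbrace{[\alpha,\gamma X]-\gamma[\rho\alpha,X]}_{(\LL_\alpha\gamma)(X)},\\
\{X,Y\}^\gamma&=\Psi\{X-\gamma X,Y-\gamma Y\}
=[X,Y]-F(X,Y)-(\dn\gamma)(X,Y)+[\gamma X,\gamma Y].
\end{align*}
By \eqref{eq:bracket} and \eqref{eq:readC}, the sheared triple is $\tau_{\gamma,0}$.

\smallskip
\emph{Fixing the IM connection.} By \eqref{eq:C}, the data with the same $(\CC,v)$ as $\tau$ are the $(\sigma,\nabla,F+\beta)$ where $\beta$ is a 2-form with $\iota_{\rho\alpha}\beta=0$ for all $\alpha$. Their bracket is $\{\cdot,\cdot\}-p^*\beta$. The operators $\{\Phi\alpha,\cdot\}$ are therefore unchanged, and (a) still holds. Condition (b) holds precisely when these operators are also derivations of the operation $p^*\beta$, that is, when
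\[
[\alpha,\beta(X,Y)]=\beta([\rho\alpha,X],Y)+\beta(X,[\rho\alpha,Y]).
\]
This says $\LL_\alpha\beta=0$. Hence the connection triples with IM connection $(\CC,v)$ are exactly the $\tau_{0,\beta}$ with $\beta$ invariant. The 3-curvature of $\tau_{0,\beta}$ is $\dn(F+\beta)=G+\dn\beta$.

\smallskip
\emph{Conclusion.} Shearing $\tau_{0,\beta}$ by $\gamma$ gives $\tau_{\gamma,\beta}$, which thus lies in $\DD_\tau$ and has 3-curvature $G+\dn\beta$. Conversely, take a connection triple with IM connection $(\CC,v)+\delta^0\gamma$. Its shear by $-\gamma$ has IM connection $(\CC,v)$, so it is some $\tau_{0,\beta}$. Shearing back shows that the given triple is $\tau_{\gamma,\beta}$.
\end{proof}

\subsection{The Euler--Lagrange conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:deform}, the curves $\lambda\mapsto\tau_{\lambda\gamma,\lambda\beta}$ lie in the constraint set and cover it. Along such a curve, the two curvatures are
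\[
F+\lambda(\dn\gamma+\beta)-\tfrac{\lambda^2}2[\gamma,\gamma]\qquad\text{and}\qquad G+\lambda\,\dn\beta .
\]
By the definition of the formal adjoint,
\begin{equation}\label{eq:variation}
\begin{split}
\frac12\frac{\dd}{\dd\lambda}\Big|_{\lambda=0}\Act(\tau_{\lambda\gamma,\lambda\beta})
&=\pair F{\dn\gamma+\beta}+\mu\pair G{\dn\beta}\\
&=\pair{(\dn)^*F}\gamma+\pair{F+\mu(\dn)^*G}\beta .
\end{split}
\end{equation}
The forms $\gamma$ and $\beta$ vary independently. Since the pairing is non-degenerate, the first term in the last line vanishes for all $\gamma$ exactly when \eqref{eq:YM1} holds. The second vanishes for all invariant $\beta$ exactly when \eqref{eq:YM2} holds.
\end{proof}

\begin{remark}\label{rem:curves}
A solution $\tau$ of \eqref{eq:YM1} and \eqref{eq:YM2} is in fact stationary along every smooth family $\tau_t=(\sigma_t,\nabla_t,F_t)$ in $\DD_\tau$ with $\tau_0=\tau$. To see this, write $\tau_t=\tau_{\gamma_t,\beta_t}$, with no assumption on how $\gamma_t$ and $\beta_t$ depend on $t$. The vanishing of \eqref{eq:variation} gives
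\[
\Act(\tau_t)-\Act(\tau)=2\pair F{F_t-F}+2\mu\pair G{G_t-G}+O(t^2)=-\pair F{[\gamma_t,\gamma_t]}+O(t^2).
\]
By (T1), the map $\ad\colon\kk\to\operatorname{End}\kk$ is parallel, so its rank is locally constant. Choose a bundle map $r\colon\operatorname{End}\kk\to\kk$ with $\ad\circ r\circ\ad=\ad$. Restricting $\CC_t(\alpha)=\CC(\alpha)+\LL_\alpha\gamma_t$ to $\Gamma(\kk)$ gives $\ad\gamma_t=\nabla-\nabla_t$. Hence $\gamma_t$ differs from $r(\nabla-\nabla_t)=O(t)$ by a centre-valued form, and $[\gamma_t,\gamma_t]=O(t^2)$.
\end{remark}

\begin{remark}
Ad-invariance of the metric was not used. The proof also gives the non-compact version in \cite[\S3.3]{Gra26}: take $F$, $\gamma$ and $\beta$ with compact support.
\end{remark}

\section{Examples}

\subsection{Transitive algebroids}
Let $A$ be transitive and $\kk=\ker\rho$. Then $\Phi\colon A\to E$ is bijective, so by (a) the bracket on $E$ is that of $A$, written in the splitting $\sigma$. The identity $J=-p^*G$ becomes the Bianchi identity $G=0$, and the shear replaces $\sigma$ by $\sigma-\gamma$. There are no nonzero invariant 2-forms. Our proof thus reduces to the classical derivation of the Yang--Mills equation.

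\subsection{The algebroid of a bundle gerbe}
Let $\pi\colon M\to N$ be a surjective submersion with connected fibres. Let $A$ be an extension of $\ker\dd\pi$ by $\kk=M\times\R$ with $[\alpha,f]=(\rho\alpha)f$, and consider a connection triple with $\nabla=\dd$. Then
\[
\{X+f,Y+g\}=[X,Y]+Xg-Yf-F(X,Y).
\]
This is the formula for the Almeida--Molino bracket (see \cite[\S4.1]{Gra26}), except that $F$ need not be closed. The Jacobi identity fails by $-\dd F$, the shears add exact forms to $F$, and the forms $\beta$ are the pullbacks of 2-forms on $N$.

\section{Related constructions}\label{sec:related}

Theorem \ref{thm:main}, the content of Proposition \ref{prop:deform} and the computation \eqref{eq:variation} are due to Grad \cite{Gra25a,Gra26}. Our contribution is the proof of the proposition through Lemma \ref{lem:bracket} and formula \eqref{eq:readC}, together with Remark \ref{rem:curves}.

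The bracket in \eqref{eq:bracket}, its behaviour under a change of splitting, and the role of $\dn F$ as the obstruction to the Jacobi identity belong to the theory of non-abelian extensions. See Mackenzie \cite[Chapter 7]{Mac05} for Lie algebroids and \cite{AMR00} for Lie algebras. The induced transformation of $(\nabla,F)$ also occurs as a field redefinition in curved Yang--Mills theory, where Fischer \cite{Fis21} relates it to the obstruction class. When $G=0$, the bundle $E$ is a transitive Lie algebroid. This is the case of algebroids of principal type, studied in \cite{FM23} and \cite[\S5.3]{Gra25a}. The point here is that $E$ remains useful when the Jacobi identity fails, because (b) is all that is needed.

Similar ideas appear in other settings. Hitchin \cite{Hit06} regards a curving of an abelian gerbe as an isotropic splitting of a Courant algebroid. In \cite{AMS26}, a transitive almost Lie algebroid on $TM\oplus A$ is used to study Cartan connections.

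\appendix
\section{Connection triples versus IM connections with curvings}

In \cite{Gra26}, connection triples are also described as IM connections equipped with a curving. The proof above does not use this description. We check the equivalence here, so that Theorem \ref{thm:main} is independent of \cite{Gra25a} in either formulation.

An \emph{IM connection} consists of a bundle map $v\colon A\to\kk$ with $v|_\kk=\id$ and a linear map $\CC\colon\Gamma(A)\to\Omega^1(M;\kk)$ with $\CC(f\alpha)=f\CC(\alpha)+\dd f\otimes v\alpha$, such that
\begin{align}
\CC[\alpha,\alpha']&=\LL_\alpha\CC(\alpha')-\LL_{\alpha'}\CC(\alpha),\label{eq:im1}\\
v[\alpha,\alpha']&=[\alpha,v\alpha']-\CC(\alpha)(\rho\alpha').\label{eq:im2}
\end{align}
With $\nabla=\CC|_{\Gamma(\kk)}$, its curvature \cite[\S2.2]{Gra26} sends $\alpha$ to
\[
\big(R^\nabla\cdot v\alpha+\dn\CC(\alpha-v\alpha),\ \CC(\alpha-v\alpha)\big)=\big(\dn\CC(\alpha),\ \CC(\alpha)-\nabla v\alpha\big).
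\]
A \emph{curving} is a 2-form $F$ for which $\delta^0F$ equals this curvature. The second component of that equation is \eqref{eq:C}, and the first is
\begin{equation}\label{eq:curving}
\LL_\alpha F=\dn\CC(\alpha).
\end{equation}
So the equivalence amounts to the following statement.

\begin{lemma}
The data $(\sigma,\nabla,F)$ form a connection triple if and only if the pair $(\CC,v)$ defined by \eqref{eq:C} satisfies \eqref{eq:im1}, \eqref{eq:im2} and \eqref{eq:curving}.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:bracket}. Applied to the pair $(\xi,\alpha)$, each of (a) and \eqref{eq:im2} says that $\{\Phi\alpha,\xi\}=[\alpha,\xi]$. We may therefore assume this identity. With \eqref{eq:readC} it gives
\begin{equation}\label{eq:action}
\{\Phi\alpha,X+\xi\}=[\rho\alpha,X]+[\alpha,\xi]-\CC(\alpha)(X).
\end{equation}
Taking $X+\xi=\Phi\alpha'$ shows that (a) is equivalent to \eqref{eq:im2}.

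Assume both. Then $J(\Phi\alpha,\Phi\alpha',\xi)=0$ by the Jacobi identity of $A$, and substituting \eqref{eq:action} gives
\begin{align*}
J(\Phi\alpha,\Phi\alpha',X)&=\big(\CC[\alpha,\alpha']-\LL_\alpha\CC(\alpha')+\LL_{\alpha'}\CC(\alpha)\big)(X),\\
J(\Phi\alpha,X,Y)&=\big(\dn\CC(\alpha)-\LL_\alpha F\big)(X,Y).
\end{align*}
Every section of $E$ has the form $X+\Phi\xi$. Hence (b) is equivalent to \eqref{eq:im1} together with \eqref{eq:curving}.
\end{proof}

\end{document}
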